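# Locking of crossing regions by bit threads and the Dirichlet-to-Neumann operator for the 1-Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Headrick, Held and Herman that, on a compact Riemannian manifold with boundary, every family of boundary regions without a pairwise crossing triple is locked by one multiflow of area density at most one. This was known for cross-free families and for a single crossing pair. Our multiflow obeys a strictly stronger density bound, which is optimal among the convex bounds that treat all components alike. The theorem extends to infinite families of Borel regions. We also approximate every manifold by finite networks so that theorems on cuts and multiflows pass to the limit. The proofs rest on a vector-valued form of the relaxed Dirichlet problem behind the Dirichlet-to-Neumann operator for the 1-Laplacian.

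**Contents.** 1. Introduction and Main Results. 2. Preliminaries. 3. The relaxed Dirichlet problem for multiflows. 4. An extension problem for the Buneman complex. 5. Proofs of the main results.

## 1. Introduction and Main Results

This paper determines when several least gradient problems can be calibrated by one system of flows sharing a common capacity. Throughout, $M$ is a smooth compact Riemannian manifold of dimension $d\ge2$ with non-empty boundary. We write $\sigma$ for the surface measure on $\partial M$ and $\mathbf n$ for the outer normal. For $h\in L^1(\partial M)$, put
$$
\Phi_h(u)=\int_M|\nabla u|+\int_{\partial M}|h-u|\,d\sigma,\qquad 
\varphi(h)=\inf_{u\in \mathrm{Lip}(M)}\Phi_h(u). \tag{1.1}
$$
For a Borel set $A\subseteq\partial M$, let $S(A)=\varphi(\mathbf 1_A)$. By approximation in $BV$ and the coarea formula, $S(A)$ is the least area of a hypersurface homologous to $A$. In holography, it is the Ryu–Takayanagi entropy of $A$ [RT].

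On Euclidean domains, Hauer and Mazón [HM] identified the Dirichlet-to-Neumann operator $\Lambda$ of the 1-Laplacian with the sub-differential $\partial\varphi$ in $L^1\times L^\infty$. On $M$, we take this as the definition of $\Lambda$. Call a bounded measurable divergence-free vector field $z$ a *flow*, and write $[z,\mathbf n]$ for its normal trace. If $|z|\le1$, then $[z,\mathbf n]\in\Lambda h$ exactly when $\int_{\partial M}[z,\mathbf n]\,h\,d\sigma=\varphi(h)$.

Now fix a Borel partition $\partial M=A_1\cup\dots\cup A_n$ with $n\ge2$. Empty parts are allowed. For $I\subseteq[n]:=\{1,\dots,n\}$, let $A_I=\bigcup_{i\in I}A_i$. Let $\mathcal P$ be the set of pairs $i<j$ in $[n]$. Tuples of flows or potentials indexed by $\mathcal P$ are extended antisymmetrically, as in $z_{ji}=-z_{ij}$.

**Definition 1.1.** A *multiflow* is a tuple $Z=(z_{ij})_{i<j}$ of flows such that
$$
[z_{ij},\mathbf n]\ge0\ \text{ on }A_i,\qquad [z_{ij},\mathbf n]\le0\ \text{ on }A_j,\qquad [z_{ij},\mathbf n]=0\ \text{ elsewhere.}
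$$
Its *fluxes* are $N_{ij}=N_{ji}=\int_{A_i}[z_{ij},\mathbf n]\,d\sigma$. Its *area density* and *volume density* are the functions
$$
\nu_a(Z)=\max_{|\xi|=1}\sum_{\alpha\in\mathcal P}|z_\alpha\cdot\xi|,\qquad \nu_v(Z)=\sum_{\alpha\in\mathcal P}|z_\alpha|.
$$
For a density $\nu$, we call $Z$ a *$\nu$-multiflow* if $\nu(Z)\le1$ almost everywhere.

The component $z_{ij}$ describes a bundle of *bit threads* joining $A_i$ and $A_j$. The definition in [HHH] uses the inner normal and omits the two sign conditions. Including them only strengthens our existence results.

For $I\subseteq[n]$, put
$$
z_I=\sum_{i\in I,\ j\notin I}z_{ij},\qquad N(I)=\sum_{i\in I,\ j\notin I}N_{ij}.
$$
Every $\nu_a$-multiflow satisfies $|z_I|\le 1$ and $N(I)\le S(A_I)$; see Section 2.1.

**Definition 1.2.** A $\nu_a$-multiflow *locks* $I$ if $N(I)=S(A_I)$, that is, if $[z_I,\mathbf n]\in\Lambda\mathbf 1_{A_I}$. Two sets $I,J\subseteq[n]$ *cross* if $I\cap J$, $I\cap J^c$, $I^c\cap J$ and $I^c\cap J^c$ are all non-empty. A family is *3-cross-free* if no three of its members cross pairwise.

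Headrick, Held and Herman [HHH] proved that cross-free families can be locked by $\nu_v$-multiflows. They showed that this fails for a crossing pair, but that a crossing pair can be locked by a $\nu_a$-multiflow. They conjectured that every 3-cross-free family can be locked by a $\nu_a$-multiflow.

We prove this under a stronger density bound. Call a tuple in $(T_xM)^{\mathcal P}$ *elementary* if it has at most two non-zero entries $v,w$, and these satisfy
$$
v\cdot w=0,\qquad |v|^2+|w|^2\le1 .
$$
Let $\nu_*$ be the norm whose unit ball is the convex hull of the elementary tuples. Since such entries satisfy $|v\pm w|\le1$ and $|v|+|w|\le\sqrt2$, we have
$$
\nu_a\le\nu_*\le\nu_v\le\sqrt2\,\nu_*. \tag{1.2}
$$
The norms $\nu_a$ and $\nu_*$ differ. For example, three vectors of length $1/2$ at mutual angles $2\pi/3$ have $\nu_a=1$ and $\nu_v=3/2>\sqrt2$.

**Theorem 1.3 (Locking).** *Every 3-cross-free family of subsets of $[n]$ is locked by a single $\nu_*$-multiflow $Z$. In particular, $\nu_a(Z)\le1$ and $\nu_v(Z)\le\sqrt2$ almost everywhere.*

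The proof is in Section 5.1. It combines a duality formula (Proposition 3.1), a Lipschitz extension into a two-dimensional complex (Proposition 4.2), and a pointwise inequality for maps into this complex (Proposition 4.3). No regularity of the regions and no uniqueness of minimal hypersurfaces is needed.

As anticipated in [HHH], locking gives proofs of entropy inequalities by counting threads. We say that $I$ *separates* $i$ and $j$ if it contains exactly one of them.

**Corollary 1.4 (Entropy inequalities).** *Let $a_I,b_I\ge0$ for $I\subseteq[n]$, and suppose that $\{I: b_I>0\}$ is 3-cross-free. If $\sum_{I\text{ separates }i,j}(a_I-b_I)\ge0$ for all $i<j$, then*
$$
\sum_I a_IS(A_I)\ge\sum_I b_IS(A_I).
$$

These inequalities also follow from graph models. The new point is their proof by flows on $M$. They include the dihedral inequality of [BNO]: for $n=6$, with indices in $\{1,\dots,5\}$ read modulo 5,
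$$
\sum_{i=1}^5S(A_{\{i,i+1,i+2\}})\ge\sum_{i=1}^5S(A_{\{i,i+1\}})+S(A_{\{1,\dots,5\}}). \tag{1.3}
$$
A proof of (1.3) by bit threads was left open in [HHH].

Our second theorem shows that the density bound and the hypothesis of Theorem 1.3 are both sharp.

**Theorem 1.5 (Optimality).** *The following statements hold.*

1. *Let $n\ge4$, and let $K\subseteq\{\nu_a\le1\}\subseteq(\mathbb R^d)^{\mathcal P}$ be closed, convex, and invariant under permutations of the entries. Suppose that, for every partition of the boundary of the Euclidean unit ball, every crossing pair is locked by a multiflow with values in $K$. Then $K\supseteq\{\nu_*\le1\}$.*
2. *Let $M$ be connected, let $d\ge3$, and let each $A_i$ have non-empty interior in $\partial M$. If $I_1,I_2,I_3$ cross pairwise, then there is a smooth metric on $M$ for which no $\nu_a$-multiflow locks all three.*

Thus, in the setting of statement (2), a family can be locked for every metric if and only if it is 3-cross-free.

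To treat infinitely many regions, we replace multiflows by measures on curves.

**Definition 1.6.** A *thread configuration* is a finite Borel measure $\eta$ on $C([0,1];M)$, concentrated on Lipschitz curves, such that
$$
\int\!\!\int_0^1|\xi(\gamma)\cdot\gamma'|\,dt\,d\eta(\gamma)\le\int_M|\xi|\quad\text{for all continuous vector fields }\xi, \tag{1.4}
$$
$$
(e_0)_\#\eta+(e_1)_\#\eta\le\sigma,\qquad\text{where } e_t(\gamma)=\gamma(t). \tag{1.5}
$$
For $h\in L^1(\partial M)$, put $\mathcal E_\eta(h)=\int|h(\gamma(1))-h(\gamma(0))|\,d\eta$. We say that $\eta$ *locks* a Borel set $A$ if $\mathcal E_\eta(\mathbf 1_A)=S(A)$.

Condition (1.4) expresses the bound $\nu_a\le1$ for threads. Two Borel subsets of $\partial M$ are said to cross if the four intersections in Definition 1.2 have positive measure.

**Theorem 1.7 (Arbitrary families).** *Every 3-cross-free family of Borel subsets of $\partial M$, of any cardinality, is locked by a single thread configuration $\eta$. Moreover, $\eta$ can be chosen so that*
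$$
\int\!\!\int_0^1\psi(\gamma)|\gamma'|\,dt\,d\eta\le\sqrt2\int_M\psi\qquad\text{for all continuous }\psi\ge0 . \tag{1.6}
$$

It follows that the potential of $\Lambda$ is touched from below by a nonlocal total variation on the boundary.

**Corollary 1.8 (A Douglas-type formula).** *Let $\mathcal F\subseteq L^1(\partial M)$, and suppose that the superlevel sets of its members form a 3-cross-free family. This holds, for instance, if $\mathcal F$ consists of any two functions. Then there is a finite measure $\pi\ge 0$ on $\partial M\times\partial M$ such that*
$$
\int|h(x)-h(y)|\,d\pi(x,y)\le\varphi(h)\qquad\text{for all }h\in L^1(\partial M),
$$
*with equality for every $h\in\mathcal F$.*

Our last theorem makes no assumption on crossings. The terminology for networks is recalled in Section 2.3.

**Theorem 1.9 (Approximation by networks).** *There are finite networks $G_k$ with terminals $1,\dots,n$ and the following properties.*

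1. *$S_{G_k}(I)\to S(A_I)$ for every $I\subseteq[n]$.*
2. *If $(N^k_{ij})$ are the fluxes of a multiflow in $G_k$, then every accumulation point of $(N^k_{ij})$, as $k\to\infty$, is the tuple of fluxes of a $\nu_a$-multiflow on $M$.*

Together with the locking theorem for networks, this gives a second proof of the conjecture, without the sharp bound $\nu_*\le1$. It also applies to families that cannot be locked.

**Corollary 1.10 (All regions at once).** *There is an absolute constant $c>0$ such that, for $n\ge3$, some $\nu_a$-multiflow satisfies*
$$
c\,\frac{\log\log n}{\log n}\,S(A_I)\le N(I)\le S(A_I)\qquad\text{for all }I\subseteq[n].
$$

**Remark 1.11.** (a) Our flows are bounded and measurable, as in Federer's duality theorem [F] and in [HM]. We do not claim that they are continuous.

(b) The idea taken from [HM], which builds on [MRS], is to impose boundary values through the penalty in (1.1) and to recognize Neumann data through the single functional $\varphi$. The penalty allows the extension in Section 4 to miss the boundary values by a controlled amount. In Theorem 1.9, it becomes the set of edges at the terminals. Continuity with respect to $L^1$ data gives the passage to infinite families.

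We end the introduction with the history of the problem and the origin of the other tools. Bit threads were introduced by Freedman and Headrick [FH]. Continuum multiflows, their convex duality, and the locking of disjoint regions are due to Cui, Hayden, He, Headrick, Stoica and Walter [CHH]. To our knowledge, the general locking theorems of [HHH] have not been improved since. That paper also observes that obstructions on networks give obstructions on suitable manifolds. Theorem 1.5(2) is a version of this with $M$ and the regions prescribed.

For networks, the locking theorem is due to Karzanov and Lomonosov [KL, L]. The relation between the Buneman complex and injective hulls was studied by Dress, Huber and Moulton [DHM]. For the use of such spaces in network duality, see Chepoi [C] and Hirai [H]. Lemma 4.1 is known in this theory, and we prove it for completeness. The step from it to Proposition 4.2 is the argument of Aronszajn and Panitchpakdi [AP]. Taking half-sums and half-differences is a classical device for two commodities [Sa]; compare the crossing-pair theorem in [HHH]. In Proposition 4.3 we apply it separately in each tangent space, so that the two relevant regions may change from point to point. Finally, Crofton's formula was used to approximate areas by graph cuts in [BK], and to build networks of geodesic threads in anti-de Sitter space in [LLW].

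## 2. Preliminaries

By Nash's theorem, we may regard $M$ as an isometrically embedded submanifold of some $\mathbb R^m$.

### 2.1. Flows and the relaxed functional

Every flow $z$ has a normal trace $[z,\mathbf n]\in L^\infty(\partial M)$ such that
$$
\int_Mz\cdot\nabla u=\int_{\partial M}[z,\mathbf n]\,u\,d\sigma\quad\text{for }u\in\mathrm{Lip}(M),\qquad \|[z,\mathbf n]\|_\infty\le\|z\|_\infty; \tag{2.1}
$$
see [A]. The Euclidean proof applies on $M$. Indeed, the first integral depends only on the boundary values of $u$, and these have extensions to thin collars with $\int_M|\nabla u|$ arbitrarily close to $\int_{\partial M}|u|\,d\sigma$.

If $|z|\le1$, writing $h=u+(h-u)$ and using (2.1) gives
$$
\int_{\partial M}[z,\mathbf n]\,h\,d\sigma+\int_M\big(|\nabla u|-z\cdot\nabla u\big)\le\Phi_h(u). \tag{2.2}
$$
Exchanging two maxima in the definition of $\nu_a$ gives
$$
\nu_a(Z)=\max\Big\{\Big|\sum_\alpha c_\alpha z_\alpha\Big| : |c_\alpha|\le1\Big\}. \tag{2.3}
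$$
Let $Z$ be a $\nu_a$-multiflow. Apply (2.2) to $z_I$ and $h=\mathbf 1_{A_I}$, and apply (2.1) to each of the finitely many signed sums $\sum\pm z_\alpha$. We obtain
$$
N(I)\le S(A_I),\qquad \sum_\alpha|[z_\alpha,\mathbf n]|\le1\quad\sigma\text{-a.e.} \tag{2.4}
$$

By its definition, $\varphi$ is even, sublinear, 1-Lipschitz on $L^1(\partial M)$, and unchanged by adding constants. In particular, $S(A)=S(\partial M\setminus A)$. Moreover,
$$
\varphi(h)\le\int_{\mathbb R}S(\{h>t\})\,dt. \tag{2.5}
$$
For simple $h$, this follows from sublinearity. Both sides are 1-Lipschitz on $L^1$, so it holds for all $h$.

### 2.2. Decomposition of flows into curves

For a Lipschitz curve $\gamma$, let $T_\gamma$ be the vector measure $\xi\mapsto\int_0^1\xi(\gamma)\cdot\gamma'\,dt$.

**Theorem 2.1 (Smirnov [Sm, Theorem C]; see also [PS]).** *Let $T$ be a finite vector measure on $\mathbb R^m$ whose divergence is a finite measure. Then $T=T_0+T_1$ with $\operatorname{div}T_0=0$ and $|T|=|T_0|+|T_1|$, and there is a finite measure $\eta$ on simple arcs of finite length such that*
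$$
T_1=\int T_\gamma\,d\eta,\qquad |T_1|=\int|T_\gamma|\,d\eta,\qquad|\operatorname{div}T|=(e_0)_\#\eta+(e_1)_\#\eta .
$$

We parametrize the arcs on $[0,1]$ with constant speed. The identities for the total variations exclude cancellation. Hence, along $\eta$-almost every arc, the unit tangent agrees almost everywhere with $dT/d|T|$.

Apply the theorem to $T=z\,d\mathrm{vol}$, where $z$ is a flow. Almost every arc lies in $M$, and for continuous $\xi$ and $\psi\ge0$,
$$
\int\!\!\int_0^1|\xi(\gamma)\cdot\gamma'|\,dt\,d\eta\le\int_M|\xi\cdot z|,\qquad \int\!\!\int_0^1\psi(\gamma)|\gamma'|\,dt\,d\eta\le\int_M\psi|z|. \tag{2.6}
$$
By (2.1), the difference $(e_1)_\#\eta-(e_0)_\#\eta$ equals $[z,\mathbf n]\sigma$. By the theorem, the sum equals $|[z,\mathbf n]|\sigma$. Therefore
$$
(e_1)_\#\eta=[z,\mathbf n]^+\sigma,\qquad(e_0)_\#\eta=[z,\mathbf n]^-\sigma. \tag{2.7}
$$

### 2.3. A primer on networks

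A *network* $G$ is a finite undirected graph with capacities $c_{pq}\ge0$ and distinguished vertices $1,\dots,n$, the *terminals*. Its minimum cuts are
$$
S_G(I)=\min\Big\{\sum_{\{p,q\}}c_{pq}|u(p)-u(q)| : u(i)=\mathbf 1_I(i)\text{ for }i\in[n]\Big\}. \tag{2.8}
$$
By passing to superlevel sets, one sees that real-valued and $\{0,1\}$-valued functions $u$ give the same minimum.

A *multiflow in $G$* assigns non-negative weights to paths that join distinct terminals and have no terminal as an inner vertex. The total weight on each edge must not exceed its capacity. The flux $N_{ij}$ is the total weight of the paths joining $i$ and $j$, and $N(I)$ is defined as before. Splitting a path at an inner terminal does not decrease any $N(I)$. So the restriction on inner vertices is harmless in the next statement, which is used only in Section 5.4.

**Theorem 2.2.** *Let $G$ be a network.*

1. ([KL, L]) *For every 3-cross-free family $\mathcal I$, some multiflow satisfies $N(I)=S_G(I)$ for all $I\in\mathcal I$.*
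2. ([LM]) *For $n\ge3$, some multiflow satisfies $N(I)\ge S_G(I)/Q_n$ for all $I\subseteq[n]$, where $Q_n=O(\log n/\log\log n)$.*

In [LM], the second statement appears as the existence of a flow sparsifier. This is a network on the terminals alone whose cuts dominate $S_G$ and whose capacities, divided by $Q_n$, can be routed in $G$ as demands.

## 3. The relaxed Dirichlet problem for multiflows

In this section, $\nu$ is either $\nu_*$ or $\nu_a$. Its dual norm is
$$
H_\nu(P)=\max\Big\{\sum_\alpha z_\alpha\cdot p_\alpha:\nu(Z)\le1\Big\},\qquad P=(p_\alpha)\in(T_xM)^{\mathcal P}.
$$
Let $\mu_{ij}=\mu_{ji}\ge0$ be weights. For $w\in\mathbb R^{\mathcal P}$, with $w_{ji}=-w_{ij}$, put
$$
\rho_i(w)=\max_{j\ne i}\big(\tfrac12\mu_{ij}-w_{ij}\big)^+ . \tag{3.1}
$$
Each $\rho_i$ is 1-Lipschitz for the maximum norm, and
$$
\rho_i(w)+\rho_j(w)\ge\mu_{ij}\qquad\text{for }i\neq j. \tag{3.2}
$$
The counterpart of (1.1) for a Lipschitz map $U=(u_\alpha):M\to\mathbb R^{\mathcal P}$ is
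$$
\Psi_{\mu,\nu}(U)=\int_MH_\nu(\nabla U)+\sum_{i=1}^n\int_{A_i}\rho_i(U)\,d\sigma .
$$

**Proposition 3.1.** *Every $\nu$-multiflow and every Lipschitz map $U$ satisfy*
$$
\sum_{i<j}\mu_{ij}N_{ij}\le\Psi_{\mu,\nu}(U). \tag{3.3}
$$
*Moreover, there is a $\nu$-multiflow with*
$$
\sum_{i<j}\mu_{ij}N_{ij}=\inf\big\{\Psi_{\mu,\nu}(U):U\in C^\infty(M;\mathbb R^{\mathcal P})\big\}. \tag{3.4}
$$

*Proof.* Let $Z$ be a $\nu$-multiflow and $g_{ij}=[z_{ij},\mathbf n]$. By (2.1),
$$
\sum_{i<j}\mu_{ij}N_{ij}=\sum_\alpha\int_Mz_\alpha\cdot\nabla u_\alpha+\sum_i\int_{A_i}\sum_{j\ne i}g_{ij}\big(\tfrac12\mu_{ij}-u_{ij}\big)\,d\sigma .
$$
On $A_i$, we have $g_{ij}\ge0$ and, by (2.4), $\sum_{j\neq i}g_{ij}\le1$. This proves (3.3).

Let $D\ge0$ be the infimum in (3.4). On the space $L^1(M;(TM)^{\mathcal P})\times L^1(\partial M;\mathbb R^{\mathcal P})$, consider the continuous, non-negative, sublinear functional
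$$
\Theta(P,W)=\int_MH_\nu(P)+\sum_i\int_{A_i}\max_{j\ne i}w_{ij}^+\,d\sigma .
$$
Let $Y$ be the subspace of pairs $(\nabla U,-U|_{\partial M})$ with $U$ smooth. Let $y_0=(0,W^0)$, where $w^0_{ij}=\frac12\mu_{ij}(\mathbf 1_{A_i}-\mathbf 1_{A_j})$. Then $D=\inf_{y\in Y}\Theta(y+y_0)$.

Define $\ell(y+ty_0)=tD$ on $Y+\mathbb Ry_0$. This is well defined, because $y_0\in Y$ would imply $D=0$. We have $\ell\le\Theta$, by homogeneity for $t>0$ and by non-negativity for $t\le0$. The Hahn–Banach theorem extends $\ell$ to the whole space with $\ell\le\Theta$. The extension is continuous, so
$$
\ell(P,W)=\sum_\alpha\int_Mz_\alpha\cdot p_\alpha+\sum_\alpha\int_{\partial M}g_\alpha w_\alpha\,d\sigma
$$
with bounded $z_\alpha$ and $g_\alpha$.

Since $\ell$ vanishes on $Y$, each $z_\alpha$ is a flow with normal trace $g_\alpha$. Localizing the inequality $\ell\le\Theta$ gives $\nu(Z)\le1$ almost everywhere. It also gives, almost everywhere on $A_i$,
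$$
\sum_\alpha g_\alpha w_\alpha\le\max_{j\ne i}w_{ij}^+\qquad\text{for all }w\in\mathbb R^{\mathcal P}.
$$
Test this with the signed coordinate vectors. On $A_i$, we find that $g_\alpha=0$ if $i\notin\alpha$, and that $g_{ij}\ge0$. Hence $Z$ is a $\nu$-multiflow. Finally, $\sum_{i<j}\mu_{ij}N_{ij}=\ell(y_0)=D$. ∎

## 4. An extension problem for the Buneman complex

Let $\mathcal I$ be a 3-cross-free family. The sets $\emptyset$ and $[n]$ are always locked, and $I$ is locked if and only if $I^c$ is. We may therefore assume that $\mathcal I$ is non-empty and contains neither $\emptyset$, nor $[n]$, nor two complementary sets.

Let $\mathcal H$ consist of the members of $\mathcal I$ and their complements. It is again 3-cross-free. For $x\in[0,1]^{\mathcal I}$, put $x_{I^c}=1-x_I$. The *Buneman complex* is the compact set
$$
X=\big\{x\in[0,1]^{\mathcal I}:\ x_Px_Q=0\ \text{ whenever }P,Q\in\mathcal H,\ P\cap Q=\emptyset,\ Q\ne P^c\big\},
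$$
with the distance $\|x-y\|_1=\sum_{I\in\mathcal I}|x_I-y_I|$. It contains the points $t_i=(\mathbf 1_I(i))_{I\in\mathcal I}$. In this section, the weights in (3.1) are
$$
\mu_{ij}=\|t_i-t_j\|_1=\#\{I\in\mathcal I: I\text{ separates }i\text{ and }j\}. \tag{4.1}
$$
If $x\in X$ and $x_I,x_J\in(0,1)$ for distinct $I,J\in\mathcal I$, then $I$ and $J$ cross. Consequently,
$$
\text{every }x\in X\text{ has at most two coordinates in }(0,1). \tag{4.2}
$$

**Lemma 4.1.** *Let $y^1,\dots,y^s\in X$ and $r_1,\dots,r_s\ge0$ satisfy $\|y^k-y^l\|_1\le r_k+r_l$ for all $k,l$. Then some $x\in X$ satisfies $\|x-y^k\|_1\le r_k$ for all $k$.*

*Proof.* Let $x$ minimize $\max_k(\|x-y^k\|_1-r_k)$ over $X$, and suppose that the minimum $\delta$ is positive. Call $k$ *active* if $\|x-y^k\|_1=r_k+\delta$.

Call $P\in\mathcal H$ *free* if $x_P<1$, and $x_Q=0$ for every $Q\in\mathcal H\setminus\{P^c\}$ disjoint from $P$. If $P$ is free, we can increase $x_P$ slightly, and decrease $x_{P^c}$ accordingly, without leaving $X$. Put
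$$
R_k=\{P\in\mathcal H:y^k_P>x_P\},\qquad D_k=\{P\in R_k:P\text{ is free}\}.
$$

*Step 1: $D_k\cap D_l\ne\emptyset$ for all active $k,l$, including $k=l$.* If $R_k\cap R_l$ were empty, each coordinate of $x$ would lie between the corresponding coordinates of $y^k$ and $y^l$. This would give $\|y^k-y^l\|_1=r_k+r_l+2\delta$, contrary to the hypothesis.

So we may choose $P\in R_k\cap R_l$ maximal under inclusion. Let $Q\ne P^c$ be disjoint from $P$. Since $y^k_P,y^l_P>0$, we have $y^k_Q=y^l_Q=0$. If $x_Q>0$, then $Q^c$ belongs to $R_k\cap R_l$ and strictly contains $P$, which is impossible. Hence $P$ is free.

*Step 2: distinct $P,Q\in D_k$ cross.* They are not complementary, since both belong to $R_k$. From $y^k_P,y^k_Q>0$ we get $P\cap Q\ne\emptyset$. From $x_{P^c},x_{Q^c}>0$ we get $P^c\cap Q^c\ne\emptyset$. Since $P$ is free and $x_{Q^c}>0$, we have $P\cap Q^c\ne\emptyset$. By symmetry, $P^c\cap Q\ne\emptyset$. In particular, $D_k$ has at most two elements.

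*Step 3: conclusion.* Suppose that the sets $D_k$ with $k$ active have no common element. By Step 1, none of them is a singleton. Let one of them be $\{P,Q\}$. Another omits $P$, so it has the form $\{Q,R\}$. A third omits $Q$, so it equals $\{P,R\}$. By Step 2, the sets $P,Q,R$ cross pairwise, a contradiction.

Thus some free $P$ belongs to every active $D_k$. Increasing $x_P$ slightly decreases all the active distances, and keeps $\|x-y^k\|_1-r_k<\delta$ for the other indices. This contradicts the choice of $x$. ∎

**Proposition 4.2.** *There is a map $F:\mathbb R^{\mathcal P}\to X$ such that, for all $w,w'$ and $i$,*
$$
\|F(w)-F(w')\|_1\le\|w-w'\|_\infty,\qquad\|F(w)-t_i\|_1\le\rho_i(w). \tag{4.3}
$$

*Proof.* Let $(w^k)$ be a dense sequence of distinct points. Suppose that $F$ has been defined at $w^1,\dots,w^{k-1}$ and satisfies (4.3) there. Consider the centres $t_i$ with radii $\rho_i(w^k)$, and the centres $F(w^l)$, $l<k$, with radii $\|w^k-w^l\|_\infty$.

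These satisfy the hypothesis of Lemma 4.1. For two centres of the first kind, use (3.2) and (4.1). For two of the second kind, use (4.3) and the triangle inequality. For a mixed pair,
$$
\|F(w^l)-t_i\|_1\le\rho_i(w^l)\le\rho_i(w^k)+\|w^k-w^l\|_\infty .
$$
Let $F(w^k)$ be the point given by the lemma. Finally, extend $F$ by continuity. ∎

The first inequality in (4.3) compares derivatives in one direction at a time. The sum of the total variations of the coordinates involves a different direction for each coordinate. The next proposition bridges this gap.

**Proposition 4.3.** *Let $U:M\to\mathbb R^{\mathcal P}$ be smooth, and let $f=(f_I)_{I\in\mathcal I}=F\circ U$. Then*
$$
\sum_{I\in\mathcal I}|\nabla f_I|\le H_{\nu_*}(\nabla U)\qquad\text{almost everywhere.}
$$

*Proof.* The map $f$ is Lipschitz. Fix an interior point $x$ at which it is differentiable, and put $p_\alpha=\nabla u_\alpha(x)$.

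If $f_I(x)\in\{0,1\}$, then $f_I$ has an extremum at $x$, so $\nabla f_I(x)=0$. By (4.2), at most two of the gradients are non-zero. Denote them by $a$ and $b$, adding zero vectors if there are fewer than two. Taking difference quotients in (4.3), we find
$$
|a\cdot e|+|b\cdot e|\le\max_\alpha|p_\alpha\cdot e|\qquad\text{for all }e\in T_xM .
$$
The right-hand side is the support function of the convex hull of the vectors $\pm p_\alpha$. Hence this hull contains both $a+b$ and $a-b$. That is,
$$
a+b=\sum_\alpha s_\alpha p_\alpha,\qquad a-b=\sum_\alpha s'_\alpha p_\alpha,\qquad \|s\|_1\le1,\quad\|s'\|_1\le1 .
$$
Choose unit vectors $\hat a,\hat b$ with $\hat a\cdot a=|a|$ and $\hat b\cdot b=|b|$. Put
$$
v=\tfrac12(\hat a+\hat b),\qquad w=\tfrac12(\hat a-\hat b),\qquad z_\alpha=s_\alpha v+s'_\alpha w .
$$
Then $v\cdot w=0$ and $|v|^2+|w|^2=1$.

The pair $(s,s')$ is a convex combination of pairs of signed coordinate vectors. For each such pair, the corresponding tuple is elementary: it has either the two entries $\pm v$ and $\pm w$, or the single entry $\pm v\pm w$ of length one. Therefore $\nu_*(Z)\le1$, and
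$$
H_{\nu_*}(\nabla U(x))\ge\sum_\alpha z_\alpha\cdot p_\alpha=v\cdot(a+b)+w\cdot(a-b)=|a|+|b| . \qquad∎
$$

## 5. Proofs of the main results

### 5.1. Locking a finite family

*Proof of Theorem 1.3.* Let $\mathcal I$, $\mu$ and $F$ be as in Section 4. Let $U$ be smooth and $f=F\circ U$. For $x\in A_i$, (4.3) gives
$$
\sum_{I\in\mathcal I}|\mathbf 1_{A_I}(x)-f_I(x)|=\|t_i-F(U(x))\|_1\le\rho_i(U(x)).
$$
Together with Proposition 4.3, this yields
$$
\Psi_{\mu,\nu_*}(U)\ge\sum_{I\in\mathcal I}\Phi_{\mathbf 1_{A_I}}(f_I)\ge\sum_{I\in\mathcal I}S(A_I).
$$
By (4.1) and Proposition 3.1, there is a $\nu_*$-multiflow with
$$
\sum_{I\in\mathcal I}N(I)=\sum_{i<j}\mu_{ij}N_{ij}\ge\sum_{I\in\mathcal I}S(A_I).
$$
By (1.2) and (2.4), $N(I)\le S(A_I)$ for each $I$. So equality holds for every $I\in\mathcal I$. The remaining bounds follow from (1.2). ∎

*Proof of Corollary 1.4.* Take a multiflow locking $\{I:b_I>0\}$. Since all $N_{ij}$ are non-negative, the hypothesis gives
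$$
\sum_Ia_IS(A_I)\ge\sum_Ia_IN(I)\ge\sum_Ib_IN(I)=\sum_Ib_IS(A_I). \qquad∎
$$

To obtain (1.3), note that the crossings among the sets on its right-hand side form a 5-cycle, which has no triangle. Each side separates a pair $\{i,i+1\}$ twice, a pair $\{i,i+2\}$ four times, and a pair $\{i,6\}$ three times.

### 5.2. Optimality

We first show that orthogonal pairs of bundles cannot be avoided.

**Proposition 5.1.** *Let $v,w\in\mathbb R^d$ be non-zero and orthogonal, with $|v|^2+|w|^2=1$. Put $a=v+w$ and $b=v-w$. Let $M$ be the unit ball, and partition its boundary into four regions so that*
$$
A_{\{1,2\}}=\{a\cdot x>0\},\qquad A_{\{1,4\}}=\{b\cdot x>0\}.
$$
*If a $\nu_a$-multiflow locks $I=\{1,2\}$ and $J=\{1,4\}$, then its essential range contains the tuple with $z_{13}=v$, $z_{24}=w$, and all other entries zero.*

*Proof.* The vectors $a,b$ have length one and are linearly independent. Let $\omega$ be the volume of the unit ball in $\mathbb R^{d-1}$. Applying (2.2) to the constant field $a$ gives $S(A_I)\ge\omega$.

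Write $x=sa+x'$ with $x'\perp a$. Choose a smooth function $0\le\chi\le1$ with $\chi(x')=1$ for $|x'|\le\frac14$ and $\chi(x')=0$ for $|x'|\ge\frac12$. For small $\varepsilon>0$, put
$$
\theta(x')=\varepsilon\chi(x')+\varepsilon^2,\qquad u(x)=\min\{1,s^+/\theta(x')\}.
$$
The gradient of $u$ vanishes outside the layer $0<s<\theta$. Inside it, $|\nabla u|\le(1+C\varepsilon^2)/\theta$. On the sphere, $u$ differs from $\mathbf 1_{A_I}$ only where $0<s<\varepsilon^2$. Hence $\Phi_{\mathbf 1_{A_I}}(u)\le\omega+C\varepsilon^2$.

Since $I$ is locked, (2.2) gives
$$
\int_M\big(|\nabla u|-z_I\cdot\nabla u\big)\le C\varepsilon^2,
$$
and the integrand is non-negative. Consider the set
$$
Q_\varepsilon=\{0<a\cdot x<\varepsilon,\ \ 0<b\cdot x<\varepsilon,\ \ |x|<\tfrac14\}.
$$
It has volume at least $c\varepsilon^2$, and $\nabla u=a/(\varepsilon+\varepsilon^2)$ on it. Arguing in the same way for $J$, we obtain
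$$
\frac1{|Q_\varepsilon|}\int_{Q_\varepsilon}\big[(1-z_I\cdot a)+(1-z_J\cdot b)\big]\le C\varepsilon .
$$
The essential range of $Z$ is a compact subset of $\{\nu_a\le1\}$. Letting $\varepsilon\to0$, we see that it contains a tuple with $z_I=a$ and $z_J=b$.

Consider this tuple. The entries $z_{12}$ and $z_{34}$ do not occur in $z_I$. So (2.3) gives $|a\pm z_{12}|\le1$ and $|a\pm z_{34}|\le1$, which forces both entries to vanish. Using $z_J$, we find in the same way that $z_{14}=z_{23}=0$. What remains is $z_{13}+z_{24}=a$ and $z_{13}-z_{24}=b$. ∎

*Proof of Theorem 1.5(1).* Take $A_5,\dots,A_n$ empty. The proof of Proposition 5.1 still gives a tuple in the essential range with $z_I=a$ and $z_J=b$, where now we form $z_I$ and $z_J$ using only the indices $1,\dots,4$. This is legitimate because the omitted components have zero flux. By (2.3), these components vanish in that tuple, just as $z_{12}$ does.

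Since $K$ is closed, it contains all the tuples described in Proposition 5.1. By permutation invariance, the entries $v,w$ may occupy any two positions. The closed convex hull of these tuples contains every elementary tuple. ∎

*Proof of Theorem 1.5(2).* Let $t_i=(\mathbf 1_{I_k}(i))_{k=1}^3\in\{0,1\}^3$ and $\mu_{ij}=\|t_i-t_j\|_1$.

*Step 1: a tree.* Since the three sets cross pairwise, no two adjacent vertices of the cube are both missing from $\{t_1,\dots,t_n\}$. There are two cases.

* All missing vertices have the same parity. Choose four indices representing the vertices of the other parity (either parity, if none is missing), and join them to one inner vertex. This tree has 4 edges. With unit capacities, each $I_k$ has minimum cut 2.
* Two missing vertices have different parities. They are then antipodal, and the other six vertices are present. After complementing some of the $I_k$, the missing vertices are $000$ and $111$. Choose six representing indices. Join the three of odd parity to an inner vertex $p$, the other three to an inner vertex $q$, and join $p$ to $q$. This tree has 7 edges. For each $I_k$, the four placements of $p,q$ give cuts of size $3,3,3,5$, so the minimum cut is 3.

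In both cases we obtain a tree $G$, with $E$ edges, such that any two leaves $i,j$ have distance at least $\mu_{ij}$, and
$$
\sum_{k=1}^3S_G(I_k)=E+2. \tag{5.1}
$$

*Step 2: the metric.* Since $M$ is connected and $d\ge3$, we can embed $G$ in $M$ with each leaf $i$ in the interior of $A_i$ and all other points in the interior of $M$. Thicken the vertices to disjoint closed Lipschitz domains $W_p$. These are balls for inner vertices, and half-balls resting on $A_i$ for leaves $i$. Thicken the edges to disjoint closed tubes, attached transversally to the $W_p$ along their end discs. Choose a smooth metric $g_0$ in which each tube is the product of $[0,1]$ with a disc of unit area.

For Lipschitz $u$ and $I\in\{I_1,I_2,I_3\}$, let $c_p$ be the mean of $u$ over $W_p$ if $p$ is an inner vertex, and let $c_i=\mathbf 1_I(i)$ for a leaf $i$. The trace and Poincaré inequalities give $L\ge1$, independent of $u$, such that
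$$
\int_{\partial W_p}|u-c_p|\le L\Big(\int_{W_p}|\nabla u|+\int_{W_p\cap\partial M}|u-c_p|\Big). \tag{5.2}
$$
Let $\zeta$ equal $L$ on the sets $W_p$, $1$ on the rest of the tubes, and $0$ elsewhere. It is upper semicontinuous. So there are uniformly bounded smooth functions $\zeta_l>0$ with $\zeta_l\ge\zeta$ and $\zeta_l\to\zeta$ pointwise. Put $g_l=\zeta_l^{2/(d-1)}g_0$. The functionals $\Phi$ and $\Psi$ for $g_l$ are those for $g_0$ with both integrands multiplied by $\zeta_l$.

*Step 3: comparison.* Integrate along the tube of an edge $\{p,q\}$. This bounds $|c_p-c_q|$ by the integral of $|\nabla u|$ over the tube, plus the integrals of $|u-c_p|$ and $|u-c_q|$ over the respective end discs. Summing over the edges and using (5.2) and (2.8), we get $S(A_I)\ge S_G(I)$ for every metric $g_l$.

Next we define potentials on the tree. For two leaves $i,j$, let $u_{ij}$ be 1-Lipschitz and affine on edges, with value $\frac12\mu_{ij}$ at $i$ and $-\frac12\mu_{ij}$ at $j$. If $i$ is a leaf and $j$ is not, put $u_{ij}\equiv\frac12\mu_{ij}$. If neither is a leaf, put $u_{ij}\equiv0$. Transfer these functions to the thickened tree, making them constant on each $W_p$ and affine along each tube. Extend them to a Lipschitz map $U$ on $M$.

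Then $\rho_i(U)=0$ on $W_i$ for every leaf $i$, and $\nabla U=0$ almost everywhere on every $W_p$. On a tube, all the gradients are parallel and have length at most one, so $H_{\nu_a}(\nabla U)\le1$ there with respect to $g_0$. By dominated convergence, $\Psi_{\mu,\nu_a}(U)\le E+1$ for the metric $g_l$ when $l$ is large. By (3.3) and (5.1), every $\nu_a$-multiflow for this metric satisfies
$$
\sum_{k=1}^3N(I_k)\le E+1<\sum_{k=1}^3S(A_{I_k}). \qquad∎
$$

### 5.3. Locking an arbitrary family

Let $\eta$ be a thread configuration. By (1.5),
$$
|\mathcal E_\eta(h)-\mathcal E_\eta(h')|\le\|h-h'\|_{L^1(\partial M)}. \tag{5.3}
$$
For smooth $u$, (1.4) with $\xi=\nabla u$ gives $\mathcal E_\eta(u|_{\partial M})\le\int_M|\nabla u|$. Hence $\mathcal E_\eta(h)\le\Phi_h(u)$. Smooth functions suffice in (1.1), so
$$
\mathcal E_\eta(h)\le\varphi(h)\qquad\text{for all }h\in L^1(\partial M). \tag{5.4}
$$

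**Proposition 5.2.** *Let $\mathcal T$ be the set of thread configurations satisfying (1.6) and*
$$
\int\mathrm{Lip}(\gamma)\,d\eta\le\sqrt2\,\mathrm{vol}(M). \tag{5.5}
$$
*Then $\mathcal T$ is compact for the narrow topology. For each $h\in L^1(\partial M)$, the map $\eta\mapsto\mathcal E_\eta(h)$ is continuous on $\mathcal T$.*

*Proof.* The masses are bounded by (1.5). The function $\mathrm{Lip}$ is lower semicontinuous on $C([0,1];M)$ and has compact sublevel sets. By Prokhorov's theorem, $\mathcal T$ is relatively compact. Conditions (1.5) and (5.5) pass to narrow limits.

Let $B(\gamma)$ be the inner integral in (1.4) or (1.6), and let $\varepsilon>0$. The function $B+\varepsilon\,\mathrm{Lip}$, set equal to $+\infty$ on non-Lipschitz curves, is lower semicontinuous. Indeed, if $\gamma_k\to\gamma$ uniformly with bounded Lipschitz constants, then $\gamma_k'\to\gamma'$ weakly$^*$, and so $B(\gamma)\le\liminf B(\gamma_k)$. If $\eta_k\to\eta$ with $\eta_k\in\mathcal T$, it follows that
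$$
\int B\,d\eta\le\liminf_k\int B\,d\eta_k+\varepsilon\sqrt2\,\mathrm{vol}(M).
$$
Letting $\varepsilon\to0$ shows that $\eta\in\mathcal T$.

The last assertion is immediate for continuous $h$. It extends to $L^1$ by the uniform estimate (5.3). ∎

*Proof of Theorem 1.7.* First let the family be finite. Let $A_1,\dots,A_n$ be the atoms of positive measure of the algebra it generates, and add the null atoms to $A_1$. If $n=1$, take $\eta=0$. Otherwise, up to null sets, the family has the form $\{A_I:I\in\mathcal I\}$ with $\mathcal I$ 3-cross-free.

Let $Z$ be the multiflow of Theorem 1.3. Let $\eta_{ij}$ be the measure associated with $z_{ij}$ in Section 2.2, and put $\eta=\sum_{i<j}\eta_{ij}$. Summing (2.6) and using $\nu_a(Z)\le1$ and $\nu_v(Z)\le\sqrt2$, we get (1.4) and (1.6). The curves have constant speed, so (5.5) follows as well. Condition (1.5) follows from (2.7) and (2.4). Thus $\eta\in\mathcal T$.

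By (2.7), the measure $\eta_{ij}$ has mass $N_{ij}$ and is concentrated on curves from $A_j$ to $A_i$. Therefore $\mathcal E_\eta(\mathbf 1_{A_I})=N(I)=S(A_I)$ for every $I\in\mathcal I$.

Now let the family be arbitrary. For each member $A$, the set of $\eta\in\mathcal T$ locking $A$ is compact by Proposition 5.2. We have just shown that any finitely many of these sets have a common point. Hence all of them do. ∎

*Proof of Corollary 1.8.* Let $\eta$ lock all superlevel sets of members of $\mathcal F$, and put $\pi=(e_0,e_1)_\#\eta$. The inequality is (5.4). For $h\in\mathcal F$, the layer-cake formula and (2.5) give
$$
\mathcal E_\eta(h)=\int_{\mathbb R}\mathcal E_\eta(\mathbf 1_{\{h>t\}})\,dt=\int_{\mathbb R}S(\{h>t\})\,dt\ge\varphi(h).
$$
Finally, among any three superlevel sets of two functions, two are nested and so do not cross. ∎

### 5.4. Approximation by networks

*Proof of Theorem 1.9.* Let $\lambda_x$ be the rotation-invariant measure on the unit sphere of $T_xM$, normalized so that
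$$
\int|p\cdot e|\,d\lambda_x(e)=|p|\qquad\text{for all }p\in T_xM. \tag{5.6}
$$
Put $\varepsilon=1/k$ and $\tau=\varepsilon^3$. Let $\vartheta_\varepsilon$ be a standard mollifier on $\mathbb R^m$, supported in the ball of radius $\varepsilon$. Let $r:\mathbb R^m\to\varepsilon^4\mathbb Z^m$ round each coordinate down.

The vertices of $G_k$ are the terminals and the lattice points. Distinct lattice points $p,q$ are joined by an edge of capacity
$$
c_{pq}=\frac1\tau\int_M\!\int\!\!\int\mathbf 1\big[\{r(x+y),\,r(x+y+\tau e)\}=\{p,q\}\big]\,\vartheta_\varepsilon(y)\,dy\,d\lambda_x(e)\,dx .
$$
A terminal $i$ and a lattice point $p$ are joined by an edge of capacity
$$
c_{ip}=\int_{A_i}\int\mathbf 1[r(x+y)=p]\,\vartheta_\varepsilon(y)\,dy\,d\sigma(x).
$$
There are no edges between terminals. Only finitely many lattice points meet an edge of positive capacity, and we discard the others.

Every smooth function $u$ on $M$ extends to a compactly supported smooth function on $\mathbb R^m$. Uniformly in $x\in M$, unit vectors $e\in T_xM$ and $|y|\le\varepsilon$, the extension satisfies
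$$
u(r(x+y))=u(x)+O(\varepsilon),\qquad\frac{u(r(x+y+\tau e))-u(r(x+y))}\tau=\nabla u(x)\cdot e+O(\varepsilon). \tag{5.7}
$$

*Step 1: cuts.* In (2.8), use the values of a smooth $u$ at the lattice points. By (5.6) and (5.7), $\limsup_kS_{G_k}(I)\le\Phi_{\mathbf 1_{A_I}}(u)$. Hence $\limsup_kS_{G_k}(I)\le S(A_I)$.

Conversely, let $u$ be a $\{0,1\}$-valued minimizer in (2.8), extended by zero to the discarded lattice points. The function
$$
\psi(x)=\int u(r(x+y))\,\vartheta_\varepsilon(y)\,dy
$$
is smooth on $\mathbb R^m$, with $|D^2\psi|\le C\varepsilon^{-2}$. Therefore
$$
|\nabla\psi(x)\cdot e|\le\frac1\tau\int\big|u(r(x+y+\tau e))-u(r(x+y))\big|\,\vartheta_\varepsilon(y)\,dy+C\varepsilon .
$$
Integrate this using (5.6), and apply Jensen's inequality to the boundary term. We get
$$
S(A_I)\le\Phi_{\mathbf 1_{A_I}}(\psi|_M)\le S_{G_k}(I)+C\varepsilon.
$$
This proves statement (1).

*Step 2: multiflows.* Fix weights $\mu\ge0$ and a smooth map $U$. Give an edge $\{p,q\}$ the length $\|U(p)-U(q)\|_\infty$, and an edge $\{i,p\}$ the length $\rho_i(U(p))$. Consider a path from $i$ to $j$ with no inner terminal, whose first and last inner vertices are $p$ and $q$. By (3.2) and the Lipschitz property of $\rho_j$, its length is at least
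$$
\rho_i(U(p))+\|U(p)-U(q)\|_\infty+\rho_j(U(q))\ge\mu_{ij}.
$$
Hence $\sum\mu_{ij}N^k_{ij}$ is at most the sum over all edges of capacity times length. By (5.7), every accumulation point $N$ of $(N^k)$ satisfies
$$
\sum_{i<j}\mu_{ij}N_{ij}\le\int_M\int\max_\alpha|\nabla u_\alpha\cdot e|\,d\lambda_x(e)\,dx+\sum_i\int_{A_i}\rho_i(U)\,d\sigma. \tag{5.8}
$$

Given $P=(p_\alpha)$, partition the unit sphere into Borel sets $E_\alpha$ on which $\max_\beta|p_\beta\cdot e|=|p_\alpha\cdot e|$. Put
$$
z_\alpha=\int_{E_\alpha}\operatorname{sign}(p_\alpha\cdot e)\,e\,d\lambda_x(e).
$$
By (5.6), $\sum_\alpha|z_\alpha\cdot\xi|\le|\xi|$ for all $\xi$. Thus $\nu_a(Z)\le1$, and
$$
\int\max_\alpha|p_\alpha\cdot e|\,d\lambda_x(e)=\sum_\alpha z_\alpha\cdot p_\alpha\le H_{\nu_a}(P).
$$
So the right-hand side of (5.8) is at most $\Psi_{\mu,\nu_a}(U)$.

Let $\mathcal N\subseteq[0,\infty)^{\mathcal P}$ be the set of flux tuples of $\nu_a$-multiflows on $M$. Taking the infimum over $U$ and using Proposition 3.1, we find
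$$
\mu\cdot N\le\max_{N'\in\mathcal N}\mu\cdot N'\qquad\text{for all }\mu\ge0. \tag{5.9}
$$
The set $\mathcal N$ is convex. It is compact, because by (2.1) normal traces converge weakly$^*$ when flows do. Each component of a multiflow may be multiplied by a number in $[0,1]$. Hence, for $\mu\in\mathbb R^{\mathcal P}$ of arbitrary signs, the maximum in (5.9) is the same for $\mu$ and for $\mu^+$. Since $\mu\cdot N\le\mu^+\cdot N$, inequality (5.9) holds for all $\mu$. The separation theorem now gives $N\in\mathcal N$. ∎

*Proof of Corollary 1.10.* Apply Theorem 2.2(2) to each $G_k$. The fluxes are bounded by $\sigma(\partial M)$, so they have an accumulation point. Theorem 1.9 gives a $\nu_a$-multiflow with the stated lower bound. The upper bound is (2.4). ∎

The same argument, with Theorem 2.2(1) in place of Theorem 2.2(2), is the second proof of the conjecture announced in the introduction.
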